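# Limiting Slopes of Posterior Logits in Response-Adaptive Platform Trials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian platform trials can be designed from simulations at two sample sizes when quantiles of posterior logits are nearly linear in the sample size. Hagar, Maleyeff, Golchi and Menzies (2025) proved such linearity for a normal proxy with prespecified arm sizes, and left outcome-adaptive randomization open. We treat exact posterior probabilities under outcome-adaptive randomization. Our main result concerns the common rule that favours the arms most likely to be best. When the best arms are tied, the randomization probabilities do not converge. We prove that the one-participant increments of the logit quantile function nevertheless converge in $L^1$, to a slope that increases strictly with the quantile level. We also obtain limiting slopes for general models and priors whenever the randomization probabilities converge, possibly to a random limit. For regular designs, the convergence is uniform in the quantile level.

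## 1 Background

Platform trials compare several treatments with a shared control, and their allocation may change as outcomes accrue. A common Bayesian rule favours the arms that are most probably best (Thompson, 1933; Thall and Wathen, 2007). Sample size determination (SSD) for such trials requires the sampling distribution of posterior probabilities, which is usually simulated afresh at each candidate sample size $n$.

Hagar, Maleyeff, Golchi and Menzies (2025), henceforth HMGM, simulate at two values of $n$ and join the ordered logits by straight lines, extending Hagar, Golchi and Klein (2025). Their Theorem 1 concerns a normal proxy for the posterior probability that an estimand $\delta_i$ lies below a margin $\delta_{m,i}$. If all arm sizes are prespecified linear functions of $n$, the logit of each conditional quantile of the proxy has limiting derivative

$$(0.5-\mathbb I\{\delta_i^*\ge\delta_{m,i}\})\,(\delta_{m,i}-\delta_i^*)^2/\Sigma_{i,i}. \tag{1}$$

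Here $\delta_i^*$ is the true value and $\Sigma_{i,i}/n$ is the asymptotic variance of its estimator. This limit is the same at every quantile level. HMGM name outcome-adaptive and covariate-adjusted randomization as future work.

Posterior probabilities are known to decay at Kullback–Leibler rates (Berk, 1966; Chatterjee et al., 2020), also under adaptive allocation (Russo, 2020). These results determine a logit up to $o(n)$, which does not determine its derivative. Gentile et al. (2026) approximate operating characteristics through Gaussian approximations of the likelihood. For Gaussian Thompson sampling with tied best arms, Han (2026) showed that the allocation proportions converge in law to the invariant distribution of a diffusion. We use his approach to identify the limiting allocation. A derivative requires more: a comparison of the laws at $n$ and $n+1$ to within $o(1)$, although both are spread over a range of order $n$.

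In this paper, we remove both the proxy and the prespecified arm sizes. Section 2 describes the motivating design, and Section 3 gives a general framework. Section 4 states the results and their implications for SSD. Section 5 lists what remains open. The proofs are in the appendices.

## 2 An Outcome-Adaptive Version of SSTARLET

HMGM were motivated by SSTARLET, a tuberculosis prevention trial with binary outcomes. We let the split among its experimental arms depend on the outcomes.

Arm $0$ is the control and arms $1,\dots,K$ are experimental, with $K\ge2$. The event rates $\theta_a$ have independent priors with positive Lipschitz densities on $[0,1]$, which includes the robust Beta mixtures of SSTARLET. The true rates are $\theta_a^*\in(0,1)$. Participant $n+1$ joins the control arm with probability $\alpha\in(0,1)$, and joins arm $a\ge1$ with probability

$$\pi_n(a)=\varepsilon+(1-\alpha-K\varepsilon)\,\frac{p_{n,a}^{\gamma}}{\sum_{b=1}^Kp_{n,b}^{\gamma}},\qquad \gamma>0,\quad 0<\varepsilon<\frac{1-\alpha}K. \tag{2}$$

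Here $p_{n,a}$ is the posterior probability that arm $a$ has the lowest rate among the experimental arms. It omits the latest $D_n$ participants, where $D_n$ is any bounded deterministic sequence. This allows fixed delays and updates in batches of fixed size.

For a margin $|\delta|<1$, let $\lambda_n$ be the logit of the posterior probability of $\theta_1-\theta_0<\delta$ given the first $n$ outcomes. Let $q_n$ be the quantile function of $\lambda_n$. With $\mathrm{KL}$ the Bernoulli divergence and $x$ the share of arm 1, define

$$s(x)=\pm\min_p\{\alpha\,\mathrm{KL}(\theta_0^*,p)+x\,\mathrm{KL}(\theta_1^*,p+\delta)\},$$

with the positive sign when $\theta_1^*-\theta_0^*<\delta$. Let $p(x)$ be the minimizer. Let $\xi_x$ be one participant's log-likelihood ratio of $(\theta_0^*,\theta_1^*)$ against $(p(x),p(x)+\delta)$, multiplied by the same sign. It is zero for participants in arms $a\ge2$.

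HMGM compute power under a scenario in which all experimental arms are identical, so ties are a case of practical interest.

## 3 Methods

### 3.1 Notation

A general trial grows in steps. Step $n$ has an assignment $A_n$ from a finite set and yields data $X_n$, which include $A_n$. Let $\mathcal F_n$ be the history and $\pi_n$ the conditional law of $A_{n+1}$. Given $\mathcal F_n$ and $A_{n+1}=a$, the data $X_{n+1}$ have a fixed law $P_a$. Write $P_w=\sum_aw(a)P_a$ and $\bar\pi_n=n^{-1}\sum_{t<n}\pi_t$. The rule $\pi_n$ may use the history in any way, with any delay, but it does not depend on the final sample size.

An assignment can be an arm, a stratum–arm pair, or a batch of participants. To recover the setting of HMGM, divide the data into cells by stage, arm and active set. The cell sizes are linear in $n$ with rational coefficients. One step adds a fixed number of participants to each cell, and the first step absorbs the intercepts.

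We write $d(U,U')$ for the Wasserstein-1 distance between the laws of $U$ and $U'$. It is the supremum of $Ef(U)-Ef(U')$ over 1-Lipschitz $f$. For real variables, it is also the $L^1(0,1)$ distance between the quantile functions.

### 3.2 Statistical Model and Posterior Inference

Analysis $i\in\{1,\dots,L\}$ has a proper prior $\Pi_i$, complementary hypotheses $H_{i0},H_{i1}$, and a log-likelihood $\ell_i(\theta,x)$, which may be misspecified. Its exact posterior logit is

$$\lambda_{i,n}=\log\frac{I_{i1,n}}{I_{i0,n}},\qquad I_{ih,n}=\int_{H_{ih}}\exp\Big\{\sum_{t\le n}\ell_i(\theta,X_t)\Big\}\,d\Pi_i\in(0,\infty).$$

Let $q_{i,n}$ be its quantile function, and let $\boldsymbol\lambda_n=(\lambda_{i,n})_{i\le L}$. Our general result needs only the following condition.

**(C1)** For each $i$ there is a compact metric parameter set $\Theta_i^\circ$ on which $\ell_i(\cdot,x)$ is continuous. The envelope $\sup_{\Theta_i^\circ}|\ell_i(\cdot,X)|$ is integrable under every $P_a$, and $E\log\Pr(\Theta_i^\circ\mid H_{ih},X_1,\dots,X_n)\to0$ for $h=0,1$.

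The last requirement is automatic when $\Theta_i^\circ$ is the whole parameter space. Appendix C verifies (C1) for SSTARLET. For uniform convergence we consider one analysis and a fixed allocation $w$, and use two further conditions.

**(C2)** Up to a term free of $\theta$, $\ell(\theta,x)=\phi(\theta)^\top T(x)$, where $T$ is finite-dimensional and $|T|$ has an exponential moment under every $P_a$. Let $\mu=E_wT$. There are vectors $\phi_0,\phi_1$ and constants $c,C>0$ such that, with $r=|\phi(\theta)-\phi_h|$,

$$\{\phi_h-\phi(\theta)\}^\top\mu\ge c\min(r,r^2)\ \text{ on }H_h,\qquad \Pi(\theta\in H_h:r\le y)\ge cy^C\ \text{ for }0<y\le1.$$

**(C3)** $P(|\pi_n-w|>y)\le Ce^{-cny^2}$ for all $y>0$. For large $n$, $\pi_n(a)=0$ whenever $w(a)=0$.

Condition (C2) describes an exponential family with a nondegenerate Kullback–Leibler projection onto each hypothesis. We write $\beta=\phi_1-\phi_0$. Condition (C3) holds for constant randomization. It also holds, by Azuma's inequality, when the probabilities are bounded below and are Lipschitz functions of the observed event rates.

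### 3.3 Candidate Slopes

Under (C1), put $R_i(\theta,w)=-E_w\ell_i(\theta,X)$. Let $r_{ih}(w)$ be its minimum over the support of $\Pi_i$ restricted to $H_{ih}\cap\Theta_i^\circ$. The candidate slope is

$$s_i(w)=r_{i0}(w)-r_{i1}(w).$$

Let $\mathcal M(w)$ be the set of arrays $\vartheta=(\vartheta_{ih})$ of minimizers, which need not be unique. Define $\xi_\vartheta=(\ell_i(\vartheta_{i1},X)-\ell_i(\vartheta_{i0},X))_{i\le L}$.

For an integrable random vector $\xi$, let $\mathbb G$ be the closed group generated by differences of its support points. Define $\kappa(\xi)=\inf E|V-E\xi|$, over all $V$ with $EV=E\xi$ that take values in the coset of $\mathbb G$ carrying $\xi$. A real $\xi$ is *nonlattice* if $\mathbb G=\mathbb R$, and then $\kappa(\xi)=0$. For a lattice variable, $\kappa(\xi)$ is at most half the span.

Finally, let $\kappa(w)=\max_{\vartheta\in\mathcal M(w)}\kappa(\xi_\vartheta)$, with $X\sim P_w$. Define $\kappa_i(w)$ in the same way from coordinate $i$ alone.

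## 4 Limiting Slopes under Adaptive Randomization

### 4.1 Theory

Our main result describes the design of Section 2, with or without ties.

**Theorem 1.** *Under (2), the share of participants in arm 1 converges in law to a variable $x_\infty$. Let $Q$ be the quantile function of $s(x_\infty)$. In (a) and (b), assume $\theta_1^*-\theta_0^*\ne\delta$.*

*(a) Suppose arm 1 ties with at least one other experimental arm for the lowest rate. Then $x_\infty$ has a density, $Q$ is strictly increasing, and*

$$\int_0^1|q_{n+1}(u)-q_n(u)-Q(u)|\,du\to0. \tag{3}$$

*(b) Otherwise $x_\infty$ is a constant $x$. If $\xi_x$ is nonlattice, then $q_{n+1}(u)-q_n(u)\to s(x)$ uniformly over $\min(u,1-u)\ge\exp(-n^{1/50})$.*

*(c) If $\theta_1^*-\theta_0^*=\delta$, then (3) holds with $Q=0$.*

Part (a) shows that a limiting slope exists even though the allocation keeps fluctuating. Unlike (1), it is different at every quantile level. It also needs no lattice condition. Off the margin, $\xi_x$ is nonlattice for all but countably many $x$, and a random allocation avoids those values.

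When the randomization probabilities do converge, the model and the rule can be almost arbitrary.

**Theorem 2.** *Suppose (C1) holds and $\pi_n\to W$ in probability, where $W$ may be random. Let $\mathbf s=(s_i)_{i\le L}$, and let $Q_i$ be the quantile function of $s_i(W)$. Then:*

*(a) $\limsup_n d(\boldsymbol\lambda_{n+1},\boldsymbol\lambda_n+\mathbf s(W))\le E\kappa(W)$;*

*(b) $\limsup_n\int_0^1|q_{i,n+1}-q_{i,n}-Q_i|\,du\le E\kappa_i(W)$, with equality for two-point priors and constant randomization;*

*(c) $\int_0^1|(q_{i,n+k_n}-q_{i,n})/k_n-Q_i|\,du\to0$ for any integers $k_n\to\infty$.*

*Part (c) requires only that $\bar\pi_n$ and $k_n^{-1}\sum_{t=n}^{n+k_n-1}\pi_t$ converge to $W$ in probability.*

The theorem covers every design whose probabilities change finitely often, whatever rules are used to add or drop arms. The next result gives convergence at every quantile level.

**Theorem 3.** *Suppose (C2) and (C3) hold and $\beta^\top T(X)$ is nonlattice under $P_w$. Then*

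$$\sup\big\{|q_{n+1}(u)-q_n(u)-\beta^\top\mu| : \min(u,1-u)\ge\exp(-n^{1/50})\big\}\to0.$$

For a difference of normal means with known variances, $\beta^\top\mu$ equals (1). In general it is a difference of Kullback–Leibler divergences.

### 4.2 Conditional Quantiles

For the proxy, the conditional statement of HMGM extends to stagewise adaptive randomization, even if the stage lengths depend on the planned $n$.

Order the comparisons in time. Let the arm sizes for comparison $i$ depend on $n$ and on the earlier proxy probabilities $\tau_{<i}$. Let $n^{-1}\mathsf C\mathsf C^\top$ be the covariance that the estimators would have if these sizes were fixed, with $\mathsf C$ the Cholesky factor. Its $i$th row is a function $\mathsf C_i(1/n,\tau_{<i})$. The conditional quantiles at levels $u_1,\dots,u_L\in(0,1)$ are

$$\tau_i=\Phi(y_i),\qquad y_i=\frac{\sqrt n(\delta_{m,i}-\delta_i^*)+\mathsf C_i^\top\mathbf z}{|\mathsf C_i|},\qquad \mathbf z=(\Phi^{-1}(u_j))_{j\le L}.$$

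Define $\tau_i^\infty=\mathbb I\{\delta_i^*<\delta_{m,i}\}$ if $\delta_i^*\ne\delta_{m,i}$. Otherwise, let $\tau_i^\infty=\Phi(\mathsf C_i^\top\mathbf z/|\mathsf C_i|)$, evaluated at $(0,\tau^\infty_{<i})$.

**Proposition 1.** *If each $\mathsf C_i$ is continuously differentiable and nonzero near $(0,\tau_{<i}^\infty)$, then $\frac d{dn}\operatorname{logit}\tau_i$ converges to (1) with $\Sigma_{i,i}$ replaced by $|\mathsf C_i(0,\tau_{<i}^\infty)|^2$.*

With prespecified arm sizes and nonsingular $\Sigma$, this is Theorem 1 of HMGM. For exact posteriors, the conclusions of Theorem 2 cannot be replaced by pointwise or conditional ones.

**Proposition 2.** *There are examples satisfying the hypotheses of Theorem 2, with constant $W$ and $\kappa(W)=0$, of each of the following.*

*(a) The increments $q_{n+1}(u)-q_n(u)$ converge at no $u\in(0,1)$.*

*(b) For every $u_1$, the increments of the conditional quantile function of $\lambda_{2,n}$ given $\lambda_{1,n}=q_{1,n}(u_1)$ do not converge in measure to a constant.*

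### 4.3 Implications for Sample Size Determination

Let $\hat q_n(u)$ be the line through $q_{n_a}(u)$ and $q_{n_b}(u)$. This is the population version of the marginal interpolation in HMGM's Algorithm 1. Whenever (3) holds, summing increments gives

$$\int_0^1|\hat q_n-q_n|\,du=o(|n-n_a|)\qquad\text{as }\min(n,n_a,n_b)\to\infty,$$

however the two anchors are spaced. Fitting a separate line to each order statistic therefore remains justified to first order under (2). Using one slope for all order statistics does not, when the best arms are tied.

## 5 Discussion

We have shown that exact logit quantiles retain a limiting slope under outcome-adaptive randomization. The slope is the quantile function of a Kullback–Leibler rate evaluated at the limiting allocation.

Three questions remain open. In the tied case, we prove convergence in $L^1$ for one analysis, and we do not prove pointwise or joint convergence. Adaptive rules that depend on the planned final size are covered only for the proxy. Finally, like (1), our limits hold at fixed true parameters, so they do not bound the error in estimated power at a given sample size.

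## Appendix A: Preliminary Results

Constants $c,C>0$ may change between occurrences. We write $O_1(\cdot)$ and $o_1(\cdot)$ for bounds on the expected absolute value, and $\mathcal N$ for a standard normal variable.

By maximal coupling at each step, we can construct $X_{n+1}^\circ,X_{n+2}^\circ,\dots$ that are i.i.d. $P_{\pi_n}$ given $\mathcal F_n$ and satisfy $P(X_t^\circ\ne X_t)\le CE|\pi_{t-1}-\pi_n|$. We call this *freezing at $n$*.

Part (i) of the first lemma is a form of the theorem of Choquet and Deny (1960), with its classical martingale proof.

**Lemma 1.** *Let $S_m$ be a random walk with integrable step $\xi$ and group $\mathbb G$.*

*(i) For $v\in\mathbb G$, $E\psi(S_m+v)-E\psi(S_m)\to0$ uniformly over 1-Lipschitz $\psi$ with $|\psi|\le1$.*

*(ii) The distance $\omega_m=d(S_{m+1},S_m+E\xi)$ decreases to $\kappa(\xi)$.*

*Proof.* Write $\mathsf P\psi=E\psi(\cdot+\xi)$.

(i) Take any sequence of such functions $\psi_m$. Every subsequence has a further subsequence along which $\mathsf P^{m-j}\psi_m\to g_j$ locally uniformly for each $j$. Then $g_j=\mathsf Pg_{j+1}$, so $g_j(y+S_j)$ is a bounded martingale. Its limit is symmetric in the steps, and so is constant by the Hewitt–Savage zero–one law. Hence $g_1(y+b)=g_0(y)$ for every support point $b$. For support points $b,b'$, this gives $g_0(y+b-b')=g_1(y+b)=g_0(y)$. Thus $g_0$ is $\mathbb G$-periodic, which proves (i).

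(ii) Adding an independent step to both variables cannot increase $d$. In any coupling, $S_{m+1}-S_m$ is an admissible $V$, so $\omega_m\ge\kappa(\xi)$.

Conversely, choose 1-Lipschitz $f_m$ attaining $\omega_m$ to within $1/m$. Along a subsequence, $\mathsf P^mf_m-\mathsf P^mf_m(0)$ converges locally uniformly to a 1-Lipschitz $g$, and $\lim\omega_m=Eg(\xi)-g(E\xi)$. Applying (i) to the bounded functions $f_m(\cdot+y+v)-f_m(\cdot+y)$ shows that $g(\cdot+v)-g$ is $\mathbb G$-periodic. For a support point $b$, the map $v\mapsto g(b+v)-g(b)$ is therefore additive and continuous on $\mathbb G$, and hence is the restriction of a linear map. So $Eg(\xi)=Eg(V)$ for every admissible $V$, and $\lim\omega_m\le E|V-E\xi|$. ∎

Under (C2), $\lambda_t=\Lambda(T_t)$ for a fixed function $\Lambda$, where $T_t=\sum_{j\le t}T(X_j)$.

**Lemma 2.** *Under (C2), let $t\ge2$ and $t^{-1/2}\log t\le y\le c/2$. On the ball $|\mathbf t-t\mu|\le ty$, the function $\Lambda(\mathbf t)-\beta^\top\mathbf t$ is bounded by $Cty^2$ and is $Cy$-Lipschitz.*

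*Proof.* The function is the difference of the two convex functions $\log\int_{H_h}\exp\{(\phi-\phi_h)^\top\mathbf t\}\,d\Pi$. On the ball of radius $2ty$, the exponent is at most $t\{2yr-c\min(r,r^2)\}\le ty^2/c$. Restricting the integral to $r\le1/t$ gives the lower bound $-C\log t\ge-Cty^2$. A convex function bounded by $Cty^2$ on this ball is $Cy$-Lipschitz on the ball of half the radius. ∎

## Appendix B: Proof of Theorem 1

### B.1 Increments of the logit

Let $T$ list the indicators of an event and a non-event in arms 0 and 1. Let $\phi=(\log\theta_0,\log(1-\theta_0),\log\theta_1,\log(1-\theta_1))$.

Condition (C2) holds uniformly in the share $x\in[\varepsilon,1]$, with $\beta^\top T=\xi_x$. Indeed, $-\phi^\top\mu$ is strongly convex in $(\theta_0,\theta_1)$ and is at least $c|\phi|$. The hypotheses are convex, $\phi$ is locally Lipschitz, and the prior density is positive.

Put $x_t=\bar\pi_t(1)$. By Azuma's inequality, with probability $1-O(t^{-2})$ the numbers of events and non-events in every arm are within $\sqrt t\log t$ of their compensators. Call this the typical event. Since $|\lambda_t|\le Ct$ always holds, Lemma 2 gives

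$$\lambda_{t+1}-\lambda_t=\xi_{x_t}(X_{t+1})+O_1(t^{-1/3}),\qquad \lambda_t/t=s(x_t)+o_1(1). \tag{4}$$

On the margin $\xi_x=0$, so (4) proves (c).

Off the margin, $p(x)$ is the unique solution of

$$\alpha\frac{p-\theta_0^*}{p(1-p)}+x\frac{p+\delta-\theta_1^*}{(p+\delta)(1-p-\delta)}=0,$$

and neither term vanishes. Thus $p(x)$ is smooth and injective, and $s'(x)=\pm\mathrm{KL}(\theta_1^*,p(x)+\delta)\ne0$. Moreover,

$$E\{\xi_x(X_{t+1})\mid\mathcal F_t\}=s(x)+s'(x)\{\pi_t(1)-x\}. \tag{5}$$

Zero is a support point of $\xi_x$. If $\xi_x$ is lattice, then $p=p(x)$ therefore satisfies

$$\log(\theta_0^*/p)+r\log\{(1-\theta_0^*)/(1-p)\}=0$$

for a positive rational $r$. By strict convexity, each $r$ allows at most two values of $p$. Hence $\xi_x$ is lattice for only countably many $x$.

In case (b), Azuma's inequality places all empirical rates in any fixed neighbourhood of the true rates, except with probability $Ce^{-cn}$. On that event, the posterior probability of misordering two unequal rates is at most $Ce^{-cn}$. So $\pi_n(1)$ is exponentially close to $\varepsilon$ or to $1-\alpha-(K-1)\varepsilon$. Merge arms $2,\dots,K$ into one assignment with no recorded outcome. Then (C3) holds, and Theorem 3 gives (b).

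It remains to prove (a). Section B.2 does not use the margin.

### B.2 The limiting allocation

Let $\mathcal B\ni1$ be the set of tied best arms, and let $\sigma^2=\theta_1^*(1-\theta_1^*)$. With $Y_j$ the outcomes, define for $a\in\mathcal B$

$$M_t(a)=\sigma^{-1}\sum_{j\le t}\mathbb I\{A_j=a\}(Y_j-\theta_a^*),\qquad z_t=M_t/\sqrt t,\qquad v_t(a)=\bar\pi_t(a).$$

All moments of $z_t$ are bounded in $t$. Let $g_a(v,z)$ be the probability that coordinate $a$ is the smallest among independent variables $N(z(b)/v(b),1/v(b))$, $b\in\mathcal B$. Set

$$\rho_a(v,z)=\varepsilon+(1-\alpha-K\varepsilon)\,g_a^\gamma\Big/\sum_{b\in\mathcal B}g_b^\gamma .$$

We need three properties of $\rho$.

*Smoothness.* The derivatives of $g_a$, divided by $g_a$, are conditional expectations of polynomials in Gaussian variables, given an event of probability at least $e^{-C(1+|z|^2)}$. Hence the derivatives of $\rho$ are polynomially bounded in $z$, uniformly for $v\in[\varepsilon/2,1]^{\mathcal B}$.

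*Rank.* The Jacobian of $g$ in the normal means has positive off-diagonal entries and zero row sums. Its kernel therefore consists of the common shifts. Normalized powers define a diffeomorphism of the open simplex, so $\partial\rho/\partial z$ maps onto the vectors with zero sum. In particular, $\nabla_z\rho_1$ is nonzero and orthogonal to $v$. It thus has a nonzero coordinate $a\ne1$.

*Approximation.* We have

$$\pi_t(a)=\rho_a(v_t,z_t)+O_1(t^{-1/3})\ \ (a\in\mathcal B),\qquad \pi_t(a)=\varepsilon+O_1(t^{-1/3})\ \ (a\notin\mathcal B,\ a\ge1). \tag{6}$$

To see this, work on the typical event and put $y=\sqrt t(\theta_a-\theta_a^*)/\sigma$ for $a\in\mathcal B$. On $|y|\le\log^2t$, the log posterior density is, up to a constant,

$$yz_t(a)-y^2v_t(a)/2+O(t^{-1/2}\log^6t).$$

Concavity of the log-likelihood makes the remaining mass smaller than any power of $t$. The same concentration holds for the other arms around their own rates. Without delay, it follows that $p_{t,a}=\{1+O(t^{-2/5})\}g_a(v_t,z_t)$ for $a\in\mathcal B$ and $p_{t,a}=0$ otherwise, up to additive errors smaller than any power of $t$. A bounded delay changes $\rho(v_t,z_t)$ by $O_1(t^{-1/2})$. This proves (6).

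Following Han (2026), consider the diffusion in logarithmic time $r$,

$$dv=(\rho-v)\,dr,\qquad dz(a)=-\tfrac12z(a)\,dr+\rho_a^{1/2}\,dB_a. \tag{7}$$

Its state space is given by $v(a)\ge\varepsilon$ and $\sum_av(a)=1-\alpha-(K-|\mathcal B|)\varepsilon$. The coefficients are smooth on the larger invariant open set where $v(a)>\varepsilon/2$.

The noise fields span the $z$ directions. By the rank property, their brackets with the drift span the $v$ directions. Hörmander's theorem then gives a jointly continuous transition density (Ichihara and Kunita, 1974).

Every smooth path of $z$ is a control path. Hold $z(1)$ very negative and the other coordinates at zero for a long time, and then return quickly to $z=0$. This steers every starting point, in a common time, arbitrarily close to the state with $z=0$ and $v(a)=\varepsilon$ for all $a\ne1$. By the support theorem (Stroock and Varadhan, 1972), each neighbourhood of that state is reached with positive probability. Together with continuity of the density, this shows that the transition laws from any compact set have a common nonzero minorant at some time.

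The generator maps $|z|^2$ to at most $1-|z|^2$. Harris's theorem (see Mattingly et al., 2002) now gives a unique invariant law, approached in total variation uniformly from compact sets. This law has a density. Let $(v_\infty,z_\infty)$ have this law, and put $x_\infty=v_\infty(1)$.

For the trial itself,

$$v_{t+1}-v_t=\frac{\pi_t-v_t}{t+1},\qquad z_{t+1}-z_t=-\frac{z_t}{2t}+\frac{M_{t+1}-M_t}{\sqrt{t+1}}+O(|z_t|t^{-2}),$$

and the increment of $M$ has conditional covariance $\operatorname{diag}(\pi_t(a))$. The jumps vanish, and by (6) the drift and covariance in logarithmic time converge to those of (7). By the diffusion approximation theorem (Ethier and Kurtz, 1986, Theorem 7.4.1), every weak limit of $(v_t,z_t)$ over $ne^{-r_0}\le t\le n$ solves (7). Its initial law satisfies $E|z|^2\le1$. Letting $r_0\to\infty$ gives $(v_n,z_n)\Rightarrow(v_\infty,z_\infty)$.

Since $x_\infty$ has a density and $s$ is strictly monotone, $Q$ is strictly increasing.

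Define the bounded function $J(v,z)=s'(v(1))\{\rho_1(v,z)-v(1)\}$. Under stationarity, the expectation of any $C^1$ function of $v(1)$ is constant in time. Differentiating it yields

$$E\{J(v_\infty,z_\infty)\,\psi(s(x_\infty))\}=0\qquad\text{for every continuous }\psi. \tag{8}$$

### B.3 Smoothing at every scale

Identity (8) concerns functions of $\lambda_n$ that vary on the scale $n$. We must transfer it to functions that vary on a bounded scale. We use a discrete, multiscale version of the freezing method of Fournier and Printems (2010) and Debussche and Romito (2014). Romito (2018) treats a hypoelliptic example by that method.

Fix $R$; constants in this subsection may depend on it. For $1\le k\le n/2$, put

$$\varsigma_k=\sqrt k\,(1+k/\sqrt n),\qquad e_k=(k/n)^{1/24}+k^{-1/24},$$

and write $v,z,x$ for the values at time $n-k$.

**Lemma 3.** *On $\{|z|\le R\}$, the conditional law of $\lambda_n$ given $\mathcal F_{n-k}$ is within $d$-distance $O_1(\varsigma_ke_k^2)$ of a normal law with standard deviation at least $c\varsigma_k$.*

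*Proof.* For $n-k\le t<n$, we have $|v_t-v|\le Ck/n$ and $z_t-z=(M_t-M_{n-k})/\sqrt n+O_1(k/n)$. Every $L^p$ norm of $z_t-z$ is $O(\sqrt{k/n})$. By (6) and Taylor's theorem,

$$\pi_t(1)=\rho_1(v,z)+n^{-1/2}\nabla_z\rho_1(v,z)^\top(M_t-M_{n-k})+O_1(k/n+n^{-1/3}).$$

Sum (4), replace $\xi_{x_t}$ by $\xi_x$ at a cost of $O(k/n)$ per step, and use (5). This gives

$$\lambda_n=\lambda'+\sum_{t=n-k+1}^n\zeta_t+O_1(k^2/n+kn^{-1/3}),$$

where $\lambda'$ is $\mathcal F_{n-k}$-measurable and

$$\zeta_t=\xi_x(X_t)-E\{\xi_x(X_t)\mid\mathcal F_{t-1}\}+\frac{n-t}{\sqrt n}\,s'(x)\nabla_z\rho_1(v,z)^\top(M_t-M_{t-1}).$$

Freeze at $n-k$, and let $\zeta_t^\circ$ be the corresponding variables. They are conditionally independent, centred, and bounded by $C\varsigma_k/\sqrt k$. Each step is altered with probability at most $C(\sqrt{k/n}+n^{-1/3})$. The terms $\zeta_t-\zeta_t^\circ$ are martingale differences, so their sum is $O_1(\varsigma_k\{(k/n)^{1/4}+n^{-1/6}\})$.

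Given a control assignment, $\zeta_t^\circ$ has variance at least $c$. Given assignment to a suitable tied arm $a\ne1$, it has variance at least $c(n-t)^2/n$, by the rank property. The total variance is therefore at least $c\varsigma_k^2$.

A sum of independent centred variables bounded by $B$ is within $d$-distance $CB$ of the normal law with the same variance (Chen et al., 2011, Chapter 4). This contributes an error $C\varsigma_k/\sqrt k$. Finally, $\varsigma_k\ge k^{3/2}/\sqrt n$ and $\varsigma_k\ge2kn^{-1/4}$, so every error above is at most $C\varsigma_ke_k^2$. ∎

For a 1-Lipschitz $f$, let $f_b(y)=b^{-1}\int_0^bf(y+r)\,dr$. Then $|f_b-f|\le b/2$, $|f_b'|\le1$, and $f_b'$ is $2/b$-Lipschitz.

Put $b_k=\varsigma_ke_k$ and $F=f_{b_k}-f_{b_{2k}}$. Since $b_{2k}\asymp b_k$, we have $|F|\le Cb_k$, and $F'$ is $C/b_k$-Lipschitz. Let $\chi$ be $J$ times a Lipschitz cutoff that equals one for $|z|\le R-1$ and zero for $|z|\ge R$. Then

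$$|E\chi(v_n,z_n)F'(\lambda_n)|\le C\Big(\sqrt{k/n}+\frac{\varsigma_ke_k^2}{b_k}+\frac{b_k}{\varsigma_k}\Big)\le Ce_k. \tag{9}$$

The first term pays for evaluating $\chi$ at time $n-k$. The second pays for the normal approximation in Lemma 3. The third comes from Gaussian integration by parts, $|EF'(y+\varsigma\mathcal N)|\le\sup|F|/\varsigma$.

Fix an integer $k_0$ and $0<\eta<1/2$. Let $k^*$ be the largest number of the form $2^jk_0$ that is at most $\eta n$. Summing (9) over $k=k_0,2k_0,\dots,k^*/2$ gives

$$|E\chi(v_n,z_n)\{f_{b_{k_0}}'-f_{b_{k^*}}'\}(\lambda_n)|\le C(k_0^{-1/24}+\eta^{1/24}).$$

Because $b_{k^*}\ge c_\eta n$, the functions $\psi(y)=f_{b_{k^*}}'(ny)$ are uniformly bounded and uniformly Lipschitz. By (4) and weak convergence,

$$E\chi(v_n,z_n)\psi(\lambda_n/n)-E\chi(v_\infty,z_\infty)\psi(s(x_\infty))\to0$$

uniformly over these $\psi$. Apply (8), remove the cutoff, and let $\eta\to0$. We obtain

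$$\limsup_n\sup_f|EJ(v_n,z_n)f_{b_{k_0}}'(\lambda_n)|\le C_Rk_0^{-1/24}+2\sup|J|\;P(|z_\infty|\ge R-1). \tag{10}$$

### B.4 Conclusion

We bound $Ef(\lambda_{n+1})-Ef((1+1/n)\lambda_n)$ uniformly over 1-Lipschitz $f$. Write $f=f_b+(f-f_b)$ with $b=b_{k_0}$, which tends to $k_0^{11/24}$ as $n\to\infty$.

By (4)–(6) and Taylor's theorem, the contribution of $f_b$ is

$$EJ(v_n,z_n)f_b'(\lambda_n)+O(1/b)+o(1).$$

The remainder $f-f_b$ is 2-Lipschitz and bounded by $b/2$. Fix $m$, freeze at $n-m$, and let $S_j$ be the walk with steps $\xi_x(X^\circ)$, where $x=x_{n-m}$. Then

$$\lambda_{n+1}=\lambda_{n-m}+S_{m+1}+o_1(1),\qquad (1+1/n)\lambda_n=\lambda_{n-m}+S_m+s(x)+o_1(1).$$

So the remainder contributes at most $C_bE\Delta_m(x_{n-m},\pi_{n-m}(1))+o(1)$. Here $\Delta_m$ is the bounded-Lipschitz distance between the conditional laws of $S_{m+1}$ and $S_m+s(x)$.

The function $\Delta_m$ is bounded and continuous, so its expectation converges to $E\Delta_m(x_\infty,\rho_1(v_\infty,z_\infty))$. Since $x_\infty$ has a density, $\xi_{x_\infty}$ is almost surely nonlattice. By Lemma 1(i) and dominated convergence, this limit tends to zero as $m\to\infty$.

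Now let $k_0\to\infty$ and then $R\to\infty$ in (10). This gives $d(\lambda_{n+1},(1+1/n)\lambda_n)\to0$, that is,

$$\int_0^1|q_{n+1}-q_n-q_n/n|\,du\to0.$$

By (4) and Section B.2, $q_n/n\to Q$ in $L^1$. This proves (3). ∎

## Appendix C: Proof of Theorem 2

By (C1), restricting each prior to $\Theta_i^\circ$ changes $\boldsymbol\lambda_n$ by $o_1(1)$, so we make this restriction. In Steps 1 and 2 we fix $i,h$ and omit them. Let $\nu_n$ be the posterior given $H_{ih}$. Suprema are taken over the support of the corresponding prior.

**Step 1: first-order behaviour.** There is a sequence $\epsilon_k\to0$ such that, for every design and every $n$,

$$E\sup_\theta\Big|k^{-1}\sum_{t=n+1}^{n+k}\{\ell(\theta,X_t)+R(\theta,\pi_{t-1})\}\Big|\le\epsilon_k. \tag{11}$$

To prove this, cover the parameter set by finitely many small balls. The expected oscillation of $\ell$ on a ball is uniformly small, by dominated convergence. At each centre, the summands are uniformly integrable martingale differences, whose averages tend to zero in mean by truncation.

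Thus $n^{-1}\sum_{t\le n}\ell(\cdot,X_t)\to-R(\cdot,W)$ uniformly, in mean. Every neighbourhood of a minimizer has positive prior mass. Laplace's argument therefore gives, as in Berk (1966) and Russo (2020),

$$n^{-1}\log I_n=-r(W)+o_1(1),\qquad \int R(\theta,W)\,d\nu_n=r(W)+o_1(1). \tag{12}$$

In particular, $\lambda_{i,n}/n=s_i(W)+o_1(1)$, and $q_{i,n}/n\to Q_i$ in $L^1$.

By Jensen's inequality, $\log(I_{n+k}/I_n)$ lies between the $\nu_n$-average and the supremum of $\sum_{t=n+1}^{n+k}\ell(\theta,X_t)$. For $k=k_n$, both bounds equal $-kr(W)+o_1(k)$, by (11) and (12). Hence $\lambda_{i,n+k}=(1+k/n)\lambda_{i,n}+o_1(k)$, which proves (c).

**Step 2: the posterior acts locally as a single point.** We use a leave-one-out argument. Fix $m$ and freeze at $n'=n+1-m$. Both $\log(I_{n+1}/I_n)$ and its frozen version are bounded by the envelope at the last observation, so their expectations differ by $o(1)$.

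Let $\nu^\circ$ be the posterior after all $m$ frozen observations. By Jensen's inequality, the gain in $\log I$ from adding observation $t$ last satisfies

$$-\log\int e^{-\ell(\theta,X_t^\circ)}\,d\nu^\circ\le\int\ell(\theta,X_t^\circ)\,d\nu^\circ.$$

By exchangeability, these $m$ gains have the same expectation. Averaging them and using (11) bounds that expectation by $-Er(\pi_{n'})+\epsilon_m$. Letting $n\to\infty$ and then $m\to\infty$ gives

$$\limsup_nE\log(I_{n+1}/I_n)\le-Er(W). \tag{13}$$

Draw $\vartheta_n\sim\nu_n$, conditionally independently of the trial given $\mathcal F_n$. For fixed $j$, set

$$G_n=\log(I_{n+j}/I_n)-\sum_{t=n+1}^{n+j}\ell(\vartheta_n,X_t).$$

Integrating over $\vartheta_n$ gives $Ee^{-G_n}=1$. By (12) and (13), $\limsup EG_n\le0$. Hence $E(e^{-G_n}-1+G_n)\to0$. For each $\eta>0$ we have $|y|\le\eta+C_\eta(e^{-y}-1+y)$, so $E|G_n|\to0$.

**Step 3: averaging.** Fix $m$. At time $n-m$, make these draws for all $i,h$, collect them in an array $\vartheta$, and freeze. Let $S_j$ be the walk with steps $\xi_\vartheta(X^\circ)$. By Step 2,

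$$\boldsymbol\lambda_{n-m+j}=\boldsymbol\lambda_{n-m}+S_j+o_1(1),\qquad j=m,\ m+1.$$

By (12), the conditional mean step is $\mathbf s(W)+o_1(1)$. Also, the distance from $\vartheta$ to $\mathcal M(W)$ tends to zero in probability. Conditioning on $\mathcal F_{n-m}$ and $\vartheta$ gives

$$d(\boldsymbol\lambda_{n+1},\boldsymbol\lambda_n+\mathbf s(W))\le E\,\omega_m(\vartheta,\pi_{n-m})+o(1),$$

where $\omega_m(\vartheta,w)$ is the quantity in Lemma 1(ii) for $\xi_\vartheta$ under $P_w$.

This function is continuous on a compact set. The limit superior in $n$ is therefore at most $E\max_{\vartheta\in\mathcal M(W)}\omega_m(\vartheta,W)$. For a decreasing sequence of continuous functions on a compact set, the maxima converge to the maximum of the limit. Lemma 1(ii) now proves (a).

Apply (a) to one coordinate and replace $s_i(W)$ by $\lambda_{i,n}/n$ to obtain (b). For a two-point prior and constant randomization, $\lambda_{i,n}$ is a random walk, and equality follows from Lemma 1(ii). ∎

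**Condition (C1) for SSTARLET.** Take $\Theta^\circ=[\eta,1-\eta]^2$. The integrals $I_{h,n}$ are at most one. Their restrictions to $\Theta^\circ$ are at least $ce^{-Cn}$, with constants independent of small $\eta$. Except with exponentially small probability, each arm has at least $c'n$ events and $c'n$ non-events. The likelihood outside $\Theta^\circ$ is then at most $\eta^{c'n}$. Choosing $\eta$ small proves (C1).

## Appendix D: Proof of Theorem 3

Put $s=\beta^\top\mu$, $B=n^{1/40}$, $y=B/\sqrt n$ and $D=\sqrt{nB}$. Fix $\eta>0$.

By (C3), $\sum_{j<t}(\pi_j-w)$ has sub-Gaussian norm $O(\sqrt t)$. With Bernstein's inequality for martingales, this gives $P(|T_t-t\mu|>tr)\le Ce^{-ctr^2}$ for $0<r\le1$. Lemma 2 then yields

$$P(|\lambda_t-ts|>D)\le Ce^{-cB},\qquad n/2\le t\le n. \tag{14}$$

Modify the trial from time $t_0=\lceil n/2\rceil$. At the first $t$ with $|\pi_t-w|>y$ or $|T_t-t\mu|>ty$, switch permanently to randomization $w$. Define $U_{t_0}=\lambda_{t_0}-t_0s$ and

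$$U_{t+1}-U_t=\beta^\top T(X_{t+1})-s+e_{t+1}.$$

Here $e_{t+1}=\lambda_{t+1}-\lambda_t-\beta^\top T(X_{t+1})$ if no switch has occurred and $|T(X_{t+1})|\le B^2$. Otherwise $e_{t+1}=0$. Lemma 2 gives $|e_{t+1}|\le Cy\min\{|T(X_{t+1})|,B^2\}$. Except with probability $e^{-cB^2}$, the process $U_t$ equals the original $\lambda_t-ts$ for all $t_0\le t\le n+1$.

**Step 1: consecutive distribution functions.** We show that, for large $n$ and all $x$,

$$P(U_n\le x-3\eta)-e^{-cB^2}\le P(U_{n+1}\le x)\le P(U_n\le x+3\eta)+e^{-cB^2}. \tag{15}$$

Let $m=\lceil B^{10}\rceil$. Let $F_m$ be the distribution function of a sum of $m$ independent copies of $\zeta=\beta^\top T-s$ under $P_w$. Let $g$ be the centred normal density with the same variance as this sum.

We use the local limit theorem for nonlattice variables with an exponential moment (Stone, 1967; Borovkov, 2013, Section 9.3). Uniformly for $|z|\le2m^{3/5}$ and bounded $h$, it gives

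$$F_m(z+h)-F_m(z)=\{h+o(1)\}g(z). \tag{16}$$

For $|z|\le\frac32m^{3/5}$, it follows that

$$F_{m+1}(z)-F_m(z)=E\{F_m(z-\zeta)-F_m(z)\}=o(g(z)).$$

Indeed, for $|\zeta|\le m^{3/10}$ the integrand is bounded by $C(1+|\zeta|)g(z)$, and its ratio to $g(z)$ tends to $-\zeta$, which has mean zero. Larger values of $|\zeta|$ have probability at most $Ce^{-cm^{3/10}}=o(g(z))$. In the same range of $z$, Chernoff's bound gives $\min(F_j,1-F_j)(z)\le C\sqrt m\,g(z)$ for $j=m,m+1$.

Given $\mathcal F_{n-m}$, the next $m+1$ observations have likelihood ratio $1+O(my)$ relative to independent sampling from $P_w$. This changes the distribution functions by $O(m^{3/2}y)g(z)=o(g(z))$. The errors $e_t$ over these steps sum to $O(myB^2)=o(1)$. By (16), a shift of $\eta$ outweighs the changes of order $o(g(z))$, and two further shifts of $\eta$ absorb the errors $e_t$.

This proves the conditional version of (15) when $|x-U_{n-m}|\le m^{3/5}$. Otherwise, all three conditional probabilities are within $Ce^{-cm^{1/5}}$ of the same value, zero or one. Taking expectations proves (15).

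**Step 2: the distribution has no gaps.** We show that

$$P(|U_n-x|\le\eta/2)\ge e^{-CB^{3/2}}\qquad\text{for }|x|\le2D. \tag{17}$$

The increments of $U$ have conditional mean $O(y)$, conditional second moment $E\zeta^2+O(y)$, and bounded third absolute moments. Lindeberg replacement shows that the conditional law of $(U_{t+k}-U_t)/\sqrt k$ differs from $N(0,E\zeta^2)$ by $O(y\sqrt k+k^{-1/2})$ on test functions with three bounded derivatives.

Hence there are constants $k_0,c_0,p>0$ with the following property. If $k_0\le k\le c_0/y^2$, a block of $k$ steps achieves any chosen displacement of size at most $\sqrt k$, to within $\sqrt k/2$, with conditional probability at least $p$.

Let $k^*\asymp n/B^2$ be the largest such $k$ of the form $4^jk_0$. Start within $3D$ of $x$ and use the following blocks in order.

1. Use $O(D/\sqrt{k^*})=O(B^{3/2})$ blocks of length $k^*$ to come within $\sqrt{k^*}/2$ of $x$.
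2. Use blocks of lengths $k^*/4,k^*/16,\dots,k_0$ to come within $\sqrt{k_0}/2$.
3. Use one sufficiently long block of fixed length to come within $\eta/2$. Its success probability is bounded below, by (16) and the likelihood-ratio comparison of Step 1.

The total length is $O(n/\sqrt B)$, so the blocks can be placed after $t_0$ and end at $n$. By (14), the starting requirement has probability at least $1/2$. Multiplying the probabilities gives (17).

**Step 3: quantiles.** For $u$ in the stated range, (14) gives $|q_n(u)-ns|\le D$. Apply (17) at the points $q_n(u)-ns\pm\eta$. The resulting mass exceeds all errors of order $e^{-cB^2}$. By (15),

$$P\{\lambda_{n+1}\le q_n(u)+s-5\eta\}<u\le P\{\lambda_{n+1}\le q_n(u)+s+5\eta\}.$$

Thus $|q_{n+1}(u)-q_n(u)-s|\le5\eta$ for large $n$, uniformly in $u$. ∎

## Appendix E: Proofs of the Propositions

**Proposition 1.** Primes denote derivatives in $n$. We show by induction that $\tau_i\to\tau_i^\infty$ and $n\tau_i'\to0$. If this holds for the earlier indices, then $\mathsf C_i$ converges and $n\mathsf C_i'\to0$.

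If $\delta_i^*=\delta_{m,i}$, then $y_i$ converges and $ny_i'\to0$. This gives the induction step and the limiting derivative zero.

Otherwise, $y_i\sim\sqrt n(\delta_{m,i}-\delta_i^*)/|\mathsf C_i|$ and $y_i'\sim y_i/(2n)$, so $\tau_i'$ is exponentially small. The derivative of $\operatorname{logit}\Phi(y)$ is asymptotic to $|y|$ as $|y|\to\infty$. Hence $(\operatorname{logit}\tau_i)'\sim y_i|y_i|/(2n)$, as required. ∎

**Proposition 2.** (a) Take a two-point prior and two assignments. The first yields a nonlattice log-likelihood ratio, bounded by one in absolute value, with mean $s>0$. The second yields no information. Choose intervals $[u_k,u_k']\subset(0,1)$ whose lengths tend to zero and which cover each point infinitely often.

Always use the first assignment, except at step $n+1$ when $n=2^k$ and

$$q_n(u_k)-2\le\lambda_n\le q_n(u_k')+2.$$

This event has probability at most $u_k'-u_k+2\sup_yP(\lambda_n\in[y,y+2])$. The bound tends to zero, because the preceding $2^{k-1}-1$ increments are i.i.d. and nondegenerate. So $\pi_n$ converges in probability.

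During such a step, no path crosses a level in $[q_n(u_k)-1,q_n(u_k')+1]$. Therefore $q_{n+1}=q_n$ on $[u_k,u_k']$. At every $u$, the increments vanish infinitely often, while their averages tend to $s>0$.

(b) Let each step add one binary outcome to each of arms $0,1,2$, with event counts $N_0,N_1,N_2$. Choose two-point priors such that

$$\lambda_{j,n}=c_jn+\beta_0N_0+\beta_jN_j,\qquad j=1,2,$$

where $\beta_2>0$ and the numbers $1,\beta_0/\beta_1,\beta_0/\beta_2$ are rationally independent. Kronecker's theorem gives $\mathbb G=\mathbb R^2$, so $\kappa(W)=0$.

The value of $\lambda_{1,n}$ determines $N_0$. The conditional quantile function of $\lambda_{2,n}$ is thus a constant plus $\beta_2$ times a binomial quantile function. Binomial quantiles increase by one on a set of levels of measure $\theta_2^*$, and are unchanged elsewhere. For every $n$, the conditional increments therefore take two values that differ by $\beta_2$, on sets of measures $\theta_2^*$ and $1-\theta_2^*$. ∎

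## References

Berk, R. H. (1966). Limiting behavior of posterior distributions when the model is incorrect. *Ann. Math. Statist.* 37, 51–58.

Borovkov, A. A. (2013). *Probability Theory*. Springer.

Chatterjee, D., Maitra, T. and Bhattacharya, S. (2020). A short note on almost sure convergence of Bayes factors in the general set-up. *Amer. Statist.* 74, 17–20.

Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer.

Choquet, G. and Deny, J. (1960). Sur l'équation de convolution $\mu=\mu*\sigma$. *C. R. Acad. Sci. Paris* 250, 799–801.

Debussche, A. and Romito, M. (2014). Existence of densities for the 3D Navier–Stokes equations driven by Gaussian noise. *Probab. Theory Related Fields* 158, 575–596.

Ethier, S. N. and Kurtz, T. G. (1986). *Markov Processes: Characterization and Convergence*. Wiley.

Fournier, N. and Printems, J. (2010). Absolute continuity for some one-dimensional processes. *Bernoulli* 16, 343–360.

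Gentile, S., Schwartz, D. E., Saha, R. and Trippa, L. (2026). Q-approximation of operating characteristics of clinical trial designs. arXiv:2603.20022.

Hagar, L., Golchi, S. and Klein, M. B. (2025). Group sequential design with posterior and posterior predictive probabilities. arXiv:2504.00856.

Hagar, L., Maleyeff, L., Golchi, S. and Menzies, D. (2025). An efficient approach to design Bayesian platform trials. arXiv:2507.12647.

Han, Q. (2026). Thompson sampling: Precise arm-pull dynamics and adaptive inference. arXiv:2601.21131.

Ichihara, K. and Kunita, H. (1974). A classification of the second order degenerate elliptic operators and its probabilistic characterization. *Z. Wahrsch. Verw. Gebiete* 30, 235–254.

Mattingly, J. C., Stuart, A. M. and Higham, D. J. (2002). Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. *Stochastic Process. Appl.* 101, 185–232.

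Romito, M. (2018). A simple method for the existence of a density for stochastic evolutions with rough coefficients. *Electron. J. Probab.* 23. arXiv:1707.05042.

Russo, D. (2020). Simple Bayesian algorithms for best-arm identification. *Oper. Res.* 68, 1625–1647.

Stone, C. (1967). On local and ratio limit theorems. *Proc. Fifth Berkeley Symp.* 2(2), 217–224.

Stroock, D. W. and Varadhan, S. R. S. (1972). On the support of diffusion processes with applications to the strong maximum principle. *Proc. Sixth Berkeley Symp.* 3, 333–359.

Thall, P. F. and Wathen, J. K. (2007). Practical Bayesian adaptive randomisation in clinical trials. *Eur. J. Cancer* 43, 859–866.

Thompson, W. R. (1933). On the likelihood that one unknown probability exceeds another in view of the evidence of two samples. *Biometrika* 25, 285–294.
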